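\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Nrd}{\operatorname{Nrd}}

\begin{document}

\title{The local obstruction to zero-cycles is diophantine}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that in any family of varieties over a number field, the members that have no zero-cycle of degree one over some completion form a diophantine set. Results of this kind were known for roots of polynomials and for cyclic norm equations. We deduce that the failure of local solubility is diophantine for cubic hypersurfaces, intersections of two quadrics and curves of genus one. For rational points in arbitrary families the question remains open.
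\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following problem: when can the insolubility of the members of a family of equations over a number field be certified by the solubility of a second family? We solve it for the local obstruction to zero-cycles, with no hypothesis on the family.

Recall that a subset of $K^n$ is \emph{diophantine} if it is the image of the set of $K$-points under a morphism of finite type $W\to\Aff^n_K$. The \emph{index} $\ind(Z)$ of a scheme $Z$ of finite type over a field is the greatest common divisor of the degrees of its closed points. It is $0$ if $Z$ is empty.

\begin{theorem}\label{th-main}
Let $K$ be a number field, and let $X\to\Aff^n_K$ be a morphism of finite type. For a place $v$ of $K$ and $y\in K_v^n$, let $X_{y,v}$ be the fibre over $y$, as a scheme over $K_v$.
\begin{enumerate}
\item The set of $y\in K^n$ such that $X_{y,v}$ has no zero-cycle of degree one, for at least one place $v$, is diophantine.
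\item For every prime power $q>1$, the set of $y\in K^n$ such that $q$ divides $\ind(X_{y,v})$, for at least one place $v$, is diophantine.
\item There is an integer $D$ such that, for all $v$ and all $y\in K_v^n$, the index of $X_{y,v}$ is the greatest common divisor of the degrees of its closed points of degree at most $D$.
\end{enumerate}
\end{theorem}

\noindent The fibres need not be smooth, proper or irreducible. For many families the theorem gives a statement about rational points.

\begin{corollary}\label{cor-points}
Assume that, for all but finitely many $v$, every fibre $X_{y,v}$ with a zero-cycle of degree one has a $K_v$-point. Then the set of $y\in K^n$ such that $X_y(K_v)=\emptyset$ for some $v$ is diophantine.
\end{corollary}

The assumption holds for projective cubic hypersurfaces by a theorem of Coray \cite{Coray}, and for intersections of two projective quadrics by \cite{Brumer}. By restriction and corestriction it holds for torsors under commutative algebraic groups, in particular for smooth projective curves of genus one. Where the Hasse principle is known we obtain a global statement. For example, by Hooley's theorem \cite{Hooley}, \emph{the nonsingular cubic forms in nine variables over $\QQ$ without a nontrivial rational zero form a diophantine set.}

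The main step is a result about arbitrary first-order conditions. For a prime $\ell$ and a finite place $v$, let $K_v^{(\ell)}$ be the fixed field of an $\ell$-Sylow subgroup of the absolute Galois group of $K_v$, with its natural valuation.

\begin{theorem}\label{th-formula}
Let $\ell$ be a prime, and let $\varphi(x_1,\dots,x_n)$ be a formula in the language of valued fields, with parameters in $K$. Then the set
\[
\{x\in K^n : K_v^{(\ell)}\models\varphi(x)\ \text{ for some finite place } v\nmid\ell\}
\]
is diophantine.
\end{theorem}

These theorems continue a line of work that begins with Poonen's proof that the nonsquares of $K$ form a diophantine set \cite{Poonen-nonsquares}. This was extended to higher powers by Colliot-Th\'el\`ene and Van Geel \cite{CTVG}. Koenigsmann \cite{Koenigsmann} treated non-integers and quadratic non-norms over $\QQ$, Park \cite{Park} non-integers in any number field, and Morrison \cite{Morrison} non-norms from cyclic extensions. The closest result is due to Dittmann \cite{Dittmann}, who proved that the polynomials of given degree without a root in $K$ form a diophantine set. We know of no earlier result of this type for arbitrary families. A different question, whether all fibres have local points or local zero-cycles of degree one at almost all places, is studied in \cite{Denef, LSS, Gvirtz}.

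We borrow two devices from this literature. One is the definition of semilocal rings by traces of central simple algebras \cite{Poonen-integers, Koenigsmann, Park, Dittmann}. The other is the use of the reciprocity law to force an algebra to ramify at an unspecified place \cite{Koenigsmann, Park, Daans}. What we add is that a division algebra of degree $\ell$, taken as a parameter, makes every formula existential in the fields $K_v^{(\ell)}$, uniformly in $v\nmid\ell$. This rests on Kuhlmann's Ax--Kochen--Ershov principle for tame fields \cite{Kuhlmann}. The fields $K_v^{(\ell)}$ with $v\mid\ell$ are not tame. For them we use the classical passage to a coarser valuation of residue characteristic zero.

Theorem \ref{th-main} falls short of the corresponding statement for rational points: we do not know whether Corollary \ref{cor-points} holds without its assumption. See Remark \ref{remark-limit}.

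\section{Definitions and known results}

Throughout, $K$ is a number field and $\ell$ is a prime. Formulas may have parameters in $K$. The language of valued fields is the language of rings with a predicate for the valuation ring. The valuation ring of a valued field $F$ is $\cO_F$ and its maximal ideal is $\fm_F$. For $F=K_v$ we write $\cO_v$ and $\fm_v$.

\subsection{Diophantine sets}\label{sec-dioph}

Every existential formula in the language of rings is equivalent, in all fields containing $K$, to the solubility of one system of polynomial equations. Hence the diophantine sets are those defined in $K$ by such formulas. They are stable under finite unions, finite intersections and projections.

If $u$ is a real place, the set of $z\in K$ with $z\geq0$ at $u$ is diophantine. To see this, choose $\epsilon\in K$ positive at $u$ and negative at the other real places. By the Hasse--Minkowski theorem, the set consists of the values of the quadratic form $\langle1,1,1,1,\epsilon\rangle$.

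\subsection{The $\ell$-closure}\label{sec-closure}

Let $E$ be a field of characteristic zero. An \emph{$\ell$-closure} $E^{(\ell)}$ of $E$ is the fixed field of an $\ell$-Sylow subgroup of its absolute Galois group. Equivalently, it is an algebraic extension whose finite subextensions have degree prime to $\ell$, and whose own finite extensions have degree a power of $\ell$. It is unique up to $E$-isomorphism, and every finite extension of $E$ of degree prime to $\ell$ embeds in it.

Let $Z$ be a nonempty scheme of finite type over $E$. For a finite extension $L/E$, the index of $Z_L$ divides $\ind(Z)$, which divides $[L:E]\ind(Z_L)$. Hence \emph{the largest power of $\ell$ dividing $\ind(Z)$ is the least degree of a closed point of $Z$ over $E^{(\ell)}$.}

\subsection{Central simple algebras}\label{sec-csa}

Put $N=\ell^6$. For a field $F\supset K$, a tuple $c\in F^N$ of structure constants defines an algebra $A_c$ on the vector space $F^{\ell^2}$. We call $c$ \emph{admissible} if $A_c$ is central simple. The admissible tuples are the points of a locally closed subvariety of $\Aff^N$, which is a homogeneous space under $\mathrm{GL}_{\ell^2}$. The reduced trace and the reduced norm are given by universal polynomials over $\QQ$ in $c$ and the coordinates.

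For a central simple algebra $A$ of degree $\ell$, put
\[
T(A)=\{\Trd(a)-\Trd(b) : a,b\in A,\ \Nrd(a)=\Nrd(b)=1\}.
\]
Let $J(A)$ be the set of products $t\cdot\det(\Trd(e_ie_j))$, where $t\in T(A)$ and $(e_i)$ is a basis of $A$ whose structure constants lie in $T(A)$. For admissible $c$, the conditions $z\in T(A_c)$ and $z\in J(A_c)$ are expressed by existential formulas in $(z,c)$, in the language of rings, which do not depend on $F$.

If $A$ is defined over $K$, let $\Delta(A)$ be the finite set of places where it is not split. The following is proved in \cite[Section 2]{Dittmann}; for $\ell=2$ see also \cite{Koenigsmann, Park}.

\subsubsection{Assertion 1}\label{as-trace}
If $A$ is a central division algebra of degree $\ell$ over a $p$-adic field $L$, then $T(A)=\cO_L$. If $A$ is a central simple algebra of degree $\ell$ over $K$ which is split at all real places, then
\[
T(A)=\{z\in K : z\in\cO_v\text{ for all }v\in\Delta(A)\}.
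\]

\begin{lem}\label{lem-J}
\begin{enumerate}
\item Let $v$ be a finite place, let $F$ be $K_v$ or $K_v^{(\ell)}$, and let $A$ be a central division algebra of degree $\ell$ over $F$. Then $T(A)=\cO_F$, and an element $z\in F$ lies in $\fm_F$ if and only if $z^{\ell(\ell-1)}\in J(A)$.
\item Let $A$ be a central simple algebra of degree $\ell$ over $K$, split at all real places. Then $J(A)\subset\fm_v$ for all $v\in\Delta(A)$, and $J(A)$ contains every element of $K$ that is close enough to $0$ at all $v\in\Delta(A)$.
\item For every finite place $w$, the set $K\cap\cO_w$ is diophantine.
\end{enumerate}
\end{lem}

\begin{proof}
First let $A$ be a division algebra of degree $\ell$ over a $p$-adic field $L$. A basis with structure constants in $\cO_L$ consists of integral elements, so it lies in the maximal order. The discriminant of the maximal order is $\fm_L^{\ell(\ell-1)}$ \cite[Section 14]{Reiner}. Hence $J(A)=\fm_L^{\ell(\ell-1)}$. This gives (1) for $K_v$. For $K_v^{(\ell)}$, descend $A$ to a finite subextension and take the union over all larger finite subextensions.

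In (2) we have $J(A)\subset J(A\otimes K_v)\subset\fm_v$ for $v\in\Delta(A)$. After scaling, any basis of $A$ has algebraic integers as structure constants. Thus $J(A)$ contains $\delta\,T(A)$ for some $\delta\neq0$, and \ref{as-trace} gives the second claim.

For (3), choose two algebras $A,A'$ as in (2) with $\Delta(A)\cap\Delta(A')=\{w\}$. By \ref{as-trace} and weak approximation, $K\cap\cO_w=T(A)+T(A')$.
\end{proof}

\subsection{Model theory}

We need four more results. A henselian valued field is \emph{tame} if the wild inertia subgroup of its absolute Galois group is trivial and the field is perfect. In characteristic zero this holds if the residue characteristic is zero, or if it divides the degree of no finite extension.

\subsubsection{Assertion 2}\label{as-AKE}
(Kuhlmann \cite[Theorem 1.4]{Kuhlmann}.) Let $F\subset F'$ be an extension of tame valued fields. If the extensions of value groups and of residue fields are elementary, then $F\subset F'$ is elementary. If the value group and the residue field of $F$ are existentially closed in those of $F'$, then $F$ is existentially closed in $F'$.

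\subsubsection{Assertion 3}\label{as-PAC}
(See \cite[Section 20.3]{FJ}.) Let $k\subset k'$ be an extension of perfect pseudo algebraically closed fields. If restriction is an isomorphism between their absolute Galois groups, then the extension is elementary.

\subsubsection{Assertion 4}\label{as-RZ}
(Robinson and Zakon \cite{RZ}.) Call a nonzero ordered abelian group $\Gamma$ \emph{regularly dense} if for all $m\geq1$ and all $a<b$ in $\Gamma$ there is an element of $m\Gamma$ strictly between $a$ and $b$. Let $\Gamma\subset\Gamma'$ be regularly dense groups such that $\Gamma'/\Gamma$ is torsion free and $[\Gamma:p\Gamma]=[\Gamma':p\Gamma']<\infty$ for all primes $p$. Then the extension is elementary.

\subsubsection{Assertion 5}\label{as-PR}
(See \cite[Theorem 5.1]{PR}.) For a fixed finite place $w$, the theory of the valued field $K_w$ is model complete. Thus every formula is equivalent in $K_w$ to an existential one.

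\section{Proof}

We prove Theorem \ref{th-formula} first, and then deduce Theorem \ref{th-main}.

\subsection{Conditions at finitely many places}

\subsubsection{A partition}\label{sec-partition}
Let $W\to\Aff^n_K$ be of finite type. Then $W$ is a finite union of locally closed subvarieties $W_i$ of the following form. There are a subvariety $Y_i\subset\Aff^n$, an affine open subset $U_i\subset Y_i\times\Aff^{m_i}$, and a monic polynomial $P_i\in\cO(U_i)[t]$ of positive degree with invertible discriminant, such that
\[
W_i\cong\{P_i=0\}\subset U_i\times\Aff^1\qquad\text{over }\Aff^n.
\]
By noetherian induction it is enough to find one nonempty open subset of this form when $W$ is integral. Let $Y$ be the closure of the image of $W$. Choose a transcendence basis of $K(W)$ over $K(Y)$ and a primitive element of the remaining finite extension, and spread out.

Each nonempty fibre of $U_i\to\Aff^n$ is open in an affine space, so it has a rational point. Hence every nonempty fibre of $W$, over any field containing $K$, has a closed point of degree at most $\max_i\deg P_i$.

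\begin{lem}\label{lem-finite}
Let $\cC\subset K^N$. Suppose that to each $c\in\cC$ are attached a nonempty finite set $\Delta_c$ of finite places and a subset $J_c\subset K$, such that
\begin{enumerate}
\item the set $\{(c,z): c\in\cC,\ z\in J_c\}$ is diophantine;
\item $J_c\subset\fm_v$ for all $v\in\Delta_c$;
\item $J_c$ contains every element of $K$ that is close enough to $0$ at all $v\in\Delta_c$.
\end{enumerate}
Then for every existential formula $\theta(x,c)$ in the language of rings, the set
\[
\{(x,c)\in K^n\times\cC : K_v\models\theta(x,c)\text{ for all }v\in\Delta_c\}
\]
is diophantine.
\end{lem}

\begin{proof}
The formula says that the fibre of some $W\to\Aff^{n+N}$ over $(x,c)$ has a rational point. Partition $W$ as in \ref{sec-partition}, and let $d\geq2$ bound the degrees of the $P_i$. Let $V_i\subset U_i\times\Aff^1$ be the open subset where $\partial P_i/\partial t\neq0$. It contains $W_i$. Write $P_i(t+s)=\sum_jp_{ij}s^j$, and consider the regular functions
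\[
q_{ij}=p_{ij}\,p_{i0}^{\,j-1}/p_{i1}^{\,j}\qquad(2\leq j\leq d)
\]
on $V_i$. They vanish on $W_i$, and
\[
P_i\bigl(t+(p_{i0}/p_{i1})r\bigr)=p_{i0}\Bigl(1+r+\sum_{j\geq2}q_{ij}r^j\Bigr).
\]
Suppose that all the $q_{ij}$, for one $i$, take values in $\fm_v$ at a $K_v$-point of $V_i$. By Hensel's lemma the right side then has a root $r\in\cO_v$, so $W_i$ has a $K_v$-point in the same fibre.

We claim that $(x,c)\in K^n\times\cC$ lies in the set of the lemma if and only if the following holds.

\smallskip
\noindent$(*)$ There are a nonempty set $I$ of indices and points $a_i\in V_i(K)$ over $(x,c)$, for $i\in I$, such that $\prod_{i\in I}q_{i,j(i)}(a_i)\in J_c$ for every map $j:I\to\{2,\dots,d\}$.
\smallskip

Assume $(*)$ and let $v\in\Delta_c$. If for every $i\in I$ there were an index $j(i)$ with $q_{i,j(i)}(a_i)\notin\fm_v$, the product would not lie in $\fm_v$, contrary to (2). So for some $i$ all the $q_{ij}(a_i)$ lie in $\fm_v$, and $\theta(x,c)$ holds in $K_v$.

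Conversely, assume that $\theta(x,c)$ holds in $K_v$ for all $v\in\Delta_c$. Let $I$ be the set of all $i$ for which the fibre of $V_i$ over $(x,c)$ is nonempty. It is not empty, because $\Delta_c$ is not. The product $V$ of these fibres is open in an affine space over $K$. For each $v\in\Delta_c$ there is a $K_v$-point of $V$ with one component in some $W_i$, and all the products in $(*)$ vanish at that point. By weak approximation and (3), some $K$-point of $V$ satisfies $(*)$.

This proves the claim, and $(*)$ is a diophantine condition by (1).
\end{proof}

\begin{lem}\label{lem-fixed}
Let $w$ be a place of $K$ and let $\varphi(x)$ be any formula in the language of rings. Then $\{x\in K^n: K_w\models\varphi(x)\}$ is diophantine.
\end{lem}

\begin{proof}
For complex $w$ this follows from quantifier elimination, and for real $w$ from quantifier elimination and \ref{sec-dioph}. Let $w$ be finite. By \ref{as-PR} we may replace $\varphi$ by an existential formula in the language of valued fields. Apply Lemma \ref{lem-J}(1) to an algebra over $K$ that is not split at $w$. It shows that $\cO_w$ and $\fm_w$, hence also the complement of $\cO_w$, are existentially definable in the ring $K_w$ with parameters in $K$. So we may assume that $\varphi$ is existential in the language of rings. Now use Lemma \ref{lem-finite} with $\cC$ a single point, $\Delta_c=\{w\}$ and $J_c=K\cap\fm_w$. The last set is diophantine by Lemma \ref{lem-J}(3).
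\end{proof}

\subsection{An elementary class of valued fields}

Call a valued field of characteristic zero \emph{$\ell$-local} if it has the following properties.
\begin{enumerate}
\item[(a)] It is henselian, its residue characteristic is not $\ell$, and all its finite extensions have degree a power of $\ell$.
\item[(b)] Its value group $\Gamma$ is regularly dense, $[\Gamma:\ell\Gamma]=\ell$, and $\Gamma=p\Gamma$ for all primes $p\neq\ell$.
\item[(c)] Its residue field is perfect and pseudo algebraically closed, with absolute Galois group $\ZZ_\ell$.
\end{enumerate}
These properties are expressed by first-order sentences. By (a), an $\ell$-local field is tame.

\begin{lem}\label{lem-example}
Let $E$ be a henselian valued field of characteristic zero. Assume that its value group $G$ is elementarily equivalent to $\ZZ$, and that its residue field $k$ is finite or pseudofinite, of characteristic different from $\ell$. Then $E^{(\ell)}$ is $\ell$-local. In particular $K_v^{(\ell)}$ is $\ell$-local for all finite $v\nmid\ell$.
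\end{lem}

\begin{proof}
Property (a) is clear. The ramification index and the residue degree of a finite extension of henselian fields divide its degree. So they are prime to $\ell$ for the finite subextensions of $E^{(\ell)}/E$, and they are powers of $\ell$ for the finite extensions of $E^{(\ell)}$. It follows that $E^{(\ell)}$ has value group $\Gamma=G\otimes\ZZ_{(\ell)}$, and that its residue field is the algebraic extension of $k$ with absolute Galois group $\ZZ_\ell\subset\hat\ZZ$.

This residue field is an infinite algebraic extension of a finite field, or an algebraic extension of a pseudofinite field. In both cases it is perfect and pseudo algebraically closed \cite[Section 11.2]{FJ}.

The indices in (b) are clear. Given $m\geq1$ and $a<b$ in $\Gamma$, choose a positive integer $r$ prime to $\ell$ such that $ra,rb\in G$ and $rb-ra$ exceeds $m$ times the least positive element of $G$. Some element of $mG$ lies strictly between $ra$ and $rb$. Dividing it by $r$, we see that $\Gamma$ is regularly dense.
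\end{proof}

\begin{lem}\label{lem-elementary}
Let $F\subset F'$ be an extension of $\ell$-local valued fields, with $F$ algebraically closed in $F'$. Then the extension is elementary.
\end{lem}

\begin{proof}
Let $k\subset k'$ be the residue fields and $\Gamma\subset\Gamma'$ the value groups, and let $\nu$ be the valuation. By Hensel's lemma the perfect field $k$ is algebraically closed in $k'$. So the restriction map $\ZZ_\ell\to\ZZ_\ell$ between the absolute Galois groups is surjective, and hence bijective. By \ref{as-PAC}, the extension $k\subset k'$ is elementary. The group $k^\times/k^{\times\ell}$ is finite by Kummer theory, so it maps onto $k'^\times/k'^{\times\ell}$.

Let $a\in F^\times$ and $b\in F'^\times$ satisfy $\nu(a)=\ell\nu(b)$. There is a unit $u\in\cO_F$ such that the residue of $ua/b^\ell$ is an $\ell$-th power. Since the residue characteristic is not $\ell$, Hensel's lemma shows that $ua$ is an $\ell$-th power in $F'$. It is then an $\ell$-th power in $F$, and so $\nu(b)\in\Gamma$. Thus $\Gamma'/\Gamma$ has no $\ell$-torsion. It has no other torsion, because $\Gamma$ is $p$-divisible for $p\neq\ell$. By \ref{as-RZ}, the extension $\Gamma\subset\Gamma'$ is elementary. We conclude by \ref{as-AKE}.
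\end{proof}

\subsection{Bounding the degrees}

The next lemma includes the places above $\ell$.

\begin{lem}\label{lem-degree}
Let $\psi(x)$ be an existential formula in the language of rings. There is an integer $B$ with the following property. If $v$ is a finite place, $x\in K_v^n$, and $\psi(x)$ holds in $K_v^{(\ell)}$, then $\psi(x)$ holds in an extension of $K_v$ whose degree is prime to $\ell$ and at most $B$.
\end{lem}

\begin{proof}
Suppose not, and let $(v_i,x_i)$ be a counterexample for $B=i$. After passing to a subsequence, either no $v_i$ divides $\ell$, or all the $v_i$ are equal to one place $w\mid\ell$. Fix a nonprincipal ultrafilter on the indices. Let $E\subset E'$ be the ultraproducts of the valued fields $K_{v_i}\subset K_{v_i}^{(\ell)}$, and let $x\in E^n$ be the class of $(x_i)$. Then $\psi(x)$ holds in $E'$.

Let $F$ be the algebraic closure of $E$ in $E'$. By \L o\'s's theorem, the finite subextensions of $F/E$ have degree prime to $\ell$. An irreducible polynomial over $F$ remains irreducible over $E'$, so its degree is a power of $\ell$. Hence $F$ is an $\ell$-closure of $E$.

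It suffices to show that the field $F$ is existentially closed in $E'$. Indeed, $\psi(x)$ then holds in a finite extension of $E$, of some degree $m$ prime to $\ell$. By \L o\'s's theorem, $\psi(x_i)$ holds in an extension of $K_{v_i}$ of degree $m$ for infinitely many $i$, a contradiction.

If no $v_i$ divides $\ell$, then $E'$ is an ultraproduct of $\ell$-local fields, and $F$ is $\ell$-local by Lemma \ref{lem-example}. So Lemma \ref{lem-elementary} applies.

Now let $v_i=w$ divide $\ell$, and put $F_0=K_w^{(\ell)}$. Then $E'$ is an ultrapower of $F_0$, and $F_0\subset F$. We give $E'$ the coarser valuation with ring $R=\cO_{E'}[1/\ell]$, and restrict it to $F$ and $E$. All three fields are then henselian of residue characteristic zero, hence tame.

The new value group of $E$ is the quotient of an ultrapower of $\ZZ$ by $\ZZ$. It is nonzero and divisible. Therefore it is also the value group of the algebraic extension $F$, and it is existentially closed in every ordered abelian group containing it.

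The new residue field of $E$ is $K_w$. Indeed $\cO_w$ is compact, so each element of $\cO_E$ differs from an element of $\cO_w$ by an element divisible by all powers of $\ell$. Hence the residue field $\kappa$ of $F$ is algebraic over $K_w$. Since $F_0\subset R$, we have $F_0\subset\kappa\subset\kappa'$, where $\kappa'$ is the residue field of $R$. The henselian ring $R$ contains $\QQ$, so a maximal subfield of $R$ containing $F_0$ maps isomorphically onto $\kappa'$. Thus $\kappa'$ embeds over $F_0$ in the ultrapower $E'$, and $F_0$ is existentially closed in $\kappa'$. In particular $\kappa=F_0$. By \ref{as-AKE}, $F$ is existentially closed in $E'$.
\end{proof}

\subsubsection{Descent to $K_v$}\label{sec-descent}
Write $\psi(x)$ as the solubility of a system of polynomial equations. Let $\psi^\flat(x)$ be the formula which says of a field $L$ that this system has a solution in $L[t]/(P)$, for some monic polynomial $P$ whose degree is prime to $\ell$ and at most $B$. It is existential in the language of rings. Such a polynomial has an irreducible factor of degree prime to $\ell$. By \ref{sec-closure} and Lemma \ref{lem-degree} we therefore have, for all finite $v$ and all $x\in K_v^n$,
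\[
K_v\models\psi^\flat(x)\iff K_v^{(\ell)}\models\psi(x).
\]

\subsection{Reduction to an existential formula}

\begin{lem}\label{lem-existential}
For every formula $\varphi(x)$ in the language of valued fields there is an existential formula $\theta(x,c)$ in the language of rings with the following property. If $v\nmid\ell$ is a finite place, $x\in K_v^n$, and $c\in K_v^N$ defines a central division algebra, then
\[
K_v^{(\ell)}\models\varphi(x)\iff K_v\models\theta(x,c).
\]
\end{lem}

\begin{proof}
Add to the language of valued fields constants for the elements of $K$, and a tuple $c$ of $N$ further constants. Let $\cT$ be the set of sentences true in all structures $(K_v^{(\ell)},c)$, where $v\nmid\ell$ is finite and $A_c$ is a central division algebra over $K_v^{(\ell)}$.

In these structures every finite extension of degree greater than $1$ splits $A_c$. Indeed its degree is divisible by $\ell$, both the extension and the algebra descend to a $p$-adic field, and restriction multiplies the local invariant by the degree. For each degree, this statement is a first-order sentence. So in every model $F$ of $\cT$, the algebra $A_c$ is a central division algebra and is split by every proper finite extension. Moreover $F$ is $\ell$-local.

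Let $F\subset F'$ be two models of $\cT$. Since $F'$ does not split $A_c$, it contains no proper finite extension of $F$. By Lemma \ref{lem-elementary} the extension is elementary. Thus $\cT$ is model complete, and $\varphi(x)$ is equivalent modulo $\cT$ to an existential formula $\psi(x,c)$.

By Lemma \ref{lem-J}(1), the valuation ring and its maximal ideal are defined modulo $\cT$ by existential formulas of rings involving $c$. The same then holds for the complement of the valuation ring. So we may take $\psi$ in the language of rings. A central division algebra of degree $\ell$ over $K_v$ remains a division algebra over $K_v^{(\ell)}$. Hence the formula $\theta=\psi^\flat$ of \ref{sec-descent} has the required property.
\end{proof}

\subsection{Using the reciprocity law}

We now prove Theorem \ref{th-formula}.

\subsubsection{A diophantine family of algebras}
Let $S$ consist of the real places and the places above $\ell$, and fix $w\mid\ell$. By class field theory there is an admissible $c_0\in K^N$ such that $w$ is the only place of $S$ where $A_{c_0}$ is not split.

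For $u\in S$, the orbit of $c_0$ under $\mathrm{GL}_{\ell^2}(K_u)$ is open among the admissible tuples, because the orbit map is smooth. Choose a ball around $c_0$ in $K_u^N$ whose admissible tuples all lie in this orbit. Let $\cC$ be the set of admissible $c\in K^N$ which lie in these balls for all $u\in S$. By \ref{sec-dioph} and Lemma \ref{lem-J}(3), we can choose the balls so that $\cC$ is diophantine. It has the following two properties.

\begin{enumerate}
\item[(i)] For $c\in\cC$, the set $\Delta(A_c)$ meets $S$ exactly in $w$, and it contains at least one more place. Indeed the local invariants of $A_c$ have sum zero.
\item[(ii)] For every finite $v\nmid\ell$ there is $c\in\cC$ with $\Delta(A_c)=\{w,v\}$. Indeed there is an algebra $A$ of degree $\ell$ over $K$ whose invariant is that of $A_{c_0}$ at $w$, its negative at $v$, and zero elsewhere. At each $u\in S$ it is isomorphic to $A_{c_0}$. By weak approximation it has a basis whose structure constants lie in $\cC$.
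\end{enumerate}

By Lemma \ref{lem-J}(2), the sets $\Delta_c=\Delta(A_c)$ and $J_c=J(A_c)$ satisfy the hypotheses of Lemma \ref{lem-finite}.

\subsubsection{The definition}
Given $\varphi$, take $\theta$ from Lemma \ref{lem-existential}, and let $\theta'(x,c)$ be the existential formula
\[
\theta(x,c)\quad\text{or}\quad\ell^{\,\ell(\ell-1)}\in J(A_c).
\]
Let $c\in\cC$ and $v\in\Delta_c$. By Lemma \ref{lem-J}(1), the second alternative holds in $K_v$ exactly when $v\mid\ell$, that is, when $v=w$. So Lemma \ref{lem-finite}, applied to $\theta'$, shows that the set
\[
\bigl\{(x,c)\in K^n\times\cC : K_v^{(\ell)}\models\varphi(x)\text{ for all }v\in\Delta_c\smallsetminus\{w\}\bigr\}
\]
is diophantine. Its projection to $K^n$ is contained in the set of Theorem \ref{th-formula} by (i), and contains that set by (ii). This proves Theorem \ref{th-formula}. \qed

\subsection{Conclusion}

By \ref{sec-partition} there is an integer $M\geq2$ such that every nonempty fibre $X_{y,v}$ has a closed point of degree at most $M$. In particular its index is at most $M$. For $m\geq1$, let $\psi_m(y)$ be an existential formula in the language of rings which says of a field $L$ that the fibre over $y$ has a point in an extension of $L$ of degree at most $m$.

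\subsubsection{Proof of Theorem \ref{th-main}(3)}
For archimedean $v$ there is nothing to prove if $D\geq2$. Let $B$ satisfy Lemma \ref{lem-degree} for all primes $\ell\leq M$ and all $\psi_m$ with $m\leq M$. We show that $D=MB$ suffices.

Let $v$ be finite and $X_{y,v}$ nonempty. Let $\ell$ be a prime, and let $\ell^e$ be its largest power dividing the index. We must find a closed point whose degree is at most $D$ and is not divisible by $\ell^{e+1}$. If $\ell>M$, take a point of degree at most $M$. If $\ell\leq M$, then $\psi_{\ell^e}(y)$ holds in $K_v^{(\ell)}$ by \ref{sec-closure}. So it holds in an extension $L$ of $K_v$ of degree prime to $\ell$ and at most $B$. Thus $X_{y,v}$ has a point in a field $L'$ with $[L':L]\leq\ell^e$. The degree of the corresponding closed point divides $[L':K_v]$, which is at most $D$ and is not divisible by $\ell^{e+1}$.

\subsubsection{Proof of Theorem \ref{th-main}(2)}
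Let $q$ be a power of $\ell$. For finite $v$, section \ref{sec-closure} shows that $q$ divides $\ind(X_{y,v})$ if and only if $\psi_{q-1}(y)$ fails in $K_v^{(\ell)}$. This is also true for empty fibres. By Theorem \ref{th-formula}, the set of $y\in K^n$ for which this happens at some finite $v\nmid\ell$ is diophantine.

Only finitely many places $w$ remain. By part (3), the divisibility of $\ind(X_{y,w})$ by $q$ is expressed by a formula in the ring $K_w$. So each of these places contributes a diophantine set, by Lemma \ref{lem-fixed}.

\subsubsection{Proof of Theorem \ref{th-main}(1) and Corollary \ref{cor-points}}
A fibre has no zero-cycle of degree one if and only if its index is divisible by a prime $q\leq M$. So the set in (1) is a finite union of sets as in (2).

The set in the corollary is the union of the set in (1) with the sets $\{y\in K^n: X_y(K_w)=\emptyset\}$ for the finitely many exceptional places $w$. These are diophantine by Lemma \ref{lem-fixed}. \qed

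\subsubsection{Remark}\label{remark-limit}
The proof treats one prime $\ell$ at a time, and it detects only what survives in extensions of degree prime to $\ell$. The reciprocity law produces a ramified place for an algebra of degree $2$ and one for an algebra of degree $3$, but it does not force these places to coincide. For this reason we cannot decide whether the failure of local solubility is diophantine for the disjoint union of a variable conic and a variable Severi--Brauer surface. This is a simple case of the problem for rational points that Corollary \ref{cor-points} leaves open.

\end{document}
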